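\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CFF}{\textup{(CFF)}}
\newcommand{\CFB}{\textup{(CFB)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[Finiteness of $\beta$-continued fractions]{Finiteness of $\beta$-continued fractions over cubic and quadratic number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Bernat's continued fractions, whose partial quotients are $\beta$-integers. When $\beta$ is the real root of $X^3-X-1$ or of $X^3-X^2-1$, we prove that every element of the cubic field $\Q(\beta)$ has a finite expansion, of length at most logarithmic in its height. These are the only cubic integers for which the algorithm keeps heights bounded, and all degrees $d\geq3$ together contain only finitely many such bases. In degree two we answer Bernat's question unconditionally: the only quadratic Pisot numbers giving finite expansions on the whole field are $\frac12(1+\sqrt5)$ and $1+\sqrt2$. More generally, we decide this property for every quadratic integer apart from three numbers and one thin explicit family, without assuming Mercat's conjecture.
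\end{abstract}

\maketitle

\section{Introduction}

Rosen \cite{Ro} asked in 1977 for a continued fraction which expands each real number in a unique way and terminates exactly on a given number field. He had an example for $\Q(\sqrt5)$. Bernat \cite{Be} found a second one for the same field. He ran the usual greedy algorithm with the integers replaced by the $\beta$-integers for the golden ratio $\varphi$, and he asked which other quadratic Pisot numbers can serve as the base.

Mas\'akov\'a, V\'avra and Veneziano \cite{MVV} approached this question through heights. The first of the following two properties of an algebraic integer $\beta>1$ was introduced by them. The second one isolates the estimate on which their positive results rest.
\begin{itemize}
\item[\CFF] Each $\xi\in\Q(\beta)$ has a finite $\beta$-continued fraction.
\item[\CFB] There is a constant $C$ such that the complete quotients $\xi_i$ of each $\xi\in\Q(\beta)$ have Weil height $H(\xi_i)\leq C\,H(\xi)$.
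\end{itemize}
They proved \CFF{} for the four quadratic Perron numbers
\begin{equation}\label{four}
\frac{1+\sqrt5}2,\qquad 1+\sqrt2,\qquad \frac{1+\sqrt{13}}2,\qquad \frac{1+\sqrt{17}}2 .
\end{equation}
To exclude all other quadratic Perron numbers, and all square roots, they assumed a conjecture of Mercat \cite{Me} which goes back to a problem of McMullen \cite{Mc}. It predicts that each real quadratic field contains a periodic continued fraction with partial quotients $1$ and $2$. Even under this conjecture, twenty quadratic integers remained undecided. In degree three there was only experimental evidence, and to our knowledge no base of degree greater than two has been shown to have \CFF.

\medskip

Our main result provides two such bases. The smallest Pisot number $\rho$, the real root of $X^3-X-1$, and the real root $\psi$ of $X^3-X^2-1$ both have \CFF, and the heights of the complete quotients decay exponentially (Theorem~\ref{t:cubic}). Bernat's algorithm therefore solves Rosen's problem for the cubic fields of discriminant $-23$ and $-31$. We also determine the reach of the method. Among cubic integers only $\rho$ and $\psi$ have \CFB, and the set of all bases of degree at least three with \CFB{} is finite (Theorem~\ref{t:bounded}). In any degree, \CFF{} forces $\Z[\beta]$ to be a principal ideal domain (Proposition~\ref{p:nec}).

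In degree two we work without Mercat's conjecture. We prove that a quadratic integer with \CFF{} which is not in \eqref{four} is either one of
\begin{equation}\label{three}
\frac{\sqrt{17}-1}2,\qquad \sqrt7-1,\qquad \sqrt{11}-1,
\end{equation}
or of the form $\frac12(1+\sqrt{j^2\pm8})$ (Theorem~\ref{t:quad}). This gives a complete answer to Bernat's question, excludes all square roots, and settles seventeen of the twenty open cases. The classification is not finished: we cannot decide the numbers \eqref{three}, nor the whole of the remaining family.

\medskip

Let us indicate what is borrowed. Finiteness is deduced from height estimates in \cite{MVV}, and for $\mathfrak P$-adic continued fractions in \cite{CMT}. In degree three a single step of the algorithm can increase the height, and the new point is to group the steps into blocks which decrease it. The trace identity of Lemma~\ref{l:fold} is a form of the classical folding lemma and underlies Mercat's constructions \cite{Me}; see also \cite{KKOS}. The invariant intervals of Section~\ref{s:neg} refine those of \cite{MVV}.

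Mercat's conjecture is still open \cite{KKOS}. The preprints of Shkredov \cite{Sh} and Zhang \cite{Zh} announce Zaremba's conjecture with a large absolute constant. By a theorem of \cite{Me}, this would bound the size of a quadratic base with \CFF, and so leave only finitely many members of our remaining family. It would not identify the bases, and we do not use it.

\section{Preliminaries}

\subsection{Continued fractions}
To a word $w=(c_1,\dots,c_r)$ we attach the matrix
\[
M(w)=\begin{pmatrix}c_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}c_r&1\\1&0\end{pmatrix}.
\]
Its upper left entry is the continuant $K(w)$. Reversing the word transposes the matrix. The continuant does not change if an initial pair $(1,c)$ or a final pair $(c,1)$ is replaced by the letter $c+1$. If the letters are positive integers and $M(w)$ has determinant $1$ and trace $T$, then $[\overline w]$ generates the field $\Q(\sqrt{T^2-4})$.

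\subsection{The Weil height}
Let $p,q$ be integers of a number field of degree $d$, with $q\neq0$, and let $N(p,q)$ be the norm of the ideal they generate. Then
\begin{equation}\label{height}
H(p/q)^d=N(p,q)^{-1}\prod_\sigma\max(|\sigma p|,|\sigma q|)\geq1,
\end{equation}
where $\sigma$ runs over the $d$ embeddings into $\C$. For an algebraic integer $\beta$ we write $\mathcal M(\beta)=\prod_\sigma\max(1,|\sigma\beta|)$ for the Mahler measure.

\subsection{$\beta$-integers and $\beta$-continued fractions}
Let $\beta>1$. The greedy expansion of $\xi\geq0$ is the unique representation $\xi=\sum_{i\leq k}x_i\beta^i$ with integers $x_i\geq0$ such that
\begin{equation}\label{greedy}
\sum_{i\leq j}x_i\beta^i<\beta^{j+1}\qquad\text{for all }j.
\end{equation}
The $\beta$-integers are the numbers $\pm\xi$ for which $x_i=0$ for all $i<0$. The largest $\beta$-integer not exceeding a real number $\xi$ is denoted by $\lfloor\xi\rfloor_\beta$. For $\xi\geq0$ it equals $\sum_{i\geq0}x_i\beta^i$, and always $0\leq\xi-\lfloor\xi\rfloor_\beta<1$.

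The $\beta$-continued fraction $[a_0,a_1,\dots]$ of $\xi=\xi_0$ is defined by
\[
a_i=\lfloor\xi_i\rfloor_\beta,\qquad \xi_{i+1}=\frac1{\xi_i-a_i},
\]
and it stops when $\xi_i=a_i$. For $1\leq\xi<\beta$ we have $\lfloor\xi\rfloor_\beta=\lfloor\xi\rfloor$. This gives the following criterion, used already in \cite{MVV}.

\begin{lem}\label{l:low}
If $\Q(\beta)$ contains a purely periodic regular continued fraction whose complete quotients are all smaller than $\beta$, then \CFF{} fails. This applies in particular if the partial quotients are at most $\lfloor\beta\rfloor-1$.
\end{lem}

\section{$\beta$-Continued Fractions in Higher Degree}

\subsection{Two necessary conditions}

\begin{prop}\label{p:nec}
Let $\beta>1$ be an algebraic integer with \CFF. Then $\Z[\beta]$ is a principal ideal domain, and no conjugate of $\beta$ other than $\beta$ is real and positive.
\end{prop}

\begin{proof}
Let $x,y\in\Z[\beta]$ be non-zero. The matrix of the finite expansion of $x/y$ has determinant $\pm1$. Hence $x/y=p/q$ with $p,q$ generating the unit ideal of $\Z[\beta]$, and the ideal $(x,y)$ is generated by $y/q$. Since $\Z[\beta]$ is Noetherian, all its ideals are principal.

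Suppose that $\sigma\beta>0$ for an embedding $\sigma\neq\mathrm{id}$. Then $\sigma$ is positive on the positive $\beta$-integers, and so on every $\xi>1$ with a finite expansion. But $\Q(\beta)$ contains numbers $\xi>1$ with $\sigma\xi<0$.
\end{proof}

\subsection{Two cubic bases}

\begin{thm}\label{t:cubic}
The bases $\rho=1.3247\ldots$ and $\psi=1.4655\ldots$ have \CFF. More precisely, there are constants $C>0$ and $\delta<1$ such that for $\beta\in\{\rho,\psi\}$ the complete quotients of any $\xi\in\Q(\beta)$ satisfy
\[
H(\xi_i)\leq C\delta^{\,i}H(\xi).
\]
In particular, the expansion of $\xi$ has length $O(1+\log H(\xi))$.
\end{thm}

In this subsection $\beta\in\{\rho,\psi\}$, and $x\mapsto x'$ is one of the two non-real embeddings. We have
\[
\beta^{n+1}=\beta^n+1,\qquad\text{where $n=4$ for $\rho$ and $n=2$ for $\psi$.}
\]
Since $\beta$ has norm $1$, we also have $|\beta'|^2=1/\beta$. For both bases,
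\begin{equation}\label{num}
\beta^n>2.147,\qquad\beta^{n+1}>3.147,\qquad|\beta'|^n<0.683,\qquad|\beta'|^{n+1}<0.564 .
\end{equation}

\begin{lem}\label{l:admis}
A positive $\beta$-integer is a sum of powers of $\beta$ whose exponents differ by at least $n+1$. If a positive partial quotient $a$ is followed by the partial quotient $b=\beta^k$, then all exponents occurring in $ab$ are at least $n$.
\end{lem}

\begin{proof}
The digits are $0$ and $1$. If $x_j=1$, then \eqref{greedy} gives $\sum_{i<j}x_i\beta^i<\beta^j(\beta-1)=\beta^{j-n}$. This proves the first claim. It also shows that, if $\ell$ is the lowest exponent in $a$, the next complete quotient exceeds $\beta^{n-\ell}$. That complete quotient is smaller than $\beta^{k+1}$, so $\ell+k\geq n$.
\end{proof}

Call a positive $\beta$-integer \emph{small} if it is less than $2$. The small ones are $1,\rho,\rho^2$, respectively $1,\psi$. A \emph{block} is either a single positive partial quotient $(a)$ which is not small, or a pair $(a,b)$ of consecutive positive partial quotients with $b$ small. To a block we attach the matrix $A$ and the number $e$ given by
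\[
A=\begin{pmatrix}0&1\\1&-a\end{pmatrix},\quad e=a,\qquad\text{respectively}\qquad
A=\begin{pmatrix}1&-a\\-b&1+ab\end{pmatrix},\quad e=1+ab,
\]
and we put $g=\min\bigl(e+\tfrac15,\ \tfrac56e+1\bigr)$.

\begin{lem}\label{l:block}
There is $\kappa<1$ such that $\|A'\|^2\leq\kappa g$ for all blocks, where $\|\cdot\|$ is the Euclidean operator norm.
\end{lem}

\begin{proof}
Let $F$ be the sum of the squared moduli of the entries of $A'$. As $|\det A'|=1$, we have $F=\|A'\|^2+\|A'\|^{-2}$. It is therefore enough to divide the blocks into finitely many classes, on each of which $F\leq F_0$ and $g\geq g_0>1$ with $F_0<g_0+1/g_0$. Table~\ref{tab} does this, with $c=ab$. We now justify its entries.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|c|c|c|c|}\hline
block & condition & $F_0$ & $e>$ & $g_0$ & $g_0+1/g_0>$\\\hline
$(a)$ & $a$ has one term & 2.5 & 2.14 & 2.34 & 2.7\\
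 & $a$ has two terms & 4.45 & 4.14 & 4.34 & 4.57\\
 & $a$ has more terms & 7.3 & 14 & 12 & 12\\\hline
$(a,b)$ & $c=\beta^n$ & 2.8 & 3.14 & 3.34 & 3.6\\
 & $c=\psi^3$ & 4.49 & 4.14 & 4.34 & 4.57\\
 & $c$ is another power of $\beta$ & 4.5 & 5 & 5 & 5\\
 & $c$ has two terms & 8.6 & 9.9 & 9 & 9\\
 & $c$ has more terms & 13.6 & 30 & 26 & 26\\\hline
\end{tabular}
\medskip
\caption{Estimates for the blocks.}\label{tab}
\end{table}

The lower bounds on $e$ follow directly from Lemma~\ref{l:admis} and \eqref{num}.

For a block $(a)$ we have $F=2+|a'|^2$. In the three cases we have respectively $|a'|^2=1/a$, $|a'|<1.564$, and $|a'|<1/(1-0.564)$.

For a block $(a,b)$ we have $F=1+|a'|^2+|b'|^2+|1+c'|^2$. If $c$ is a power of $\beta$, then $|a'|^2+|b'|^2=1/a+1/b\leq1+1/c$, so
\[
F\leq2+1/c+|1+c'|^2.
\]
For $c=\beta^n$ the last term is $\beta^{-n-1}$. For $c=\psi^3$ it is $9/(1+c)<2.171$, because $1+\psi^3=\psi^2+2$ has norm $9$. All other powers allowed by Lemma~\ref{l:admis} satisfy $c>4$, and so $|c'|<1/2$.

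In the last two cases we use $|b'|\leq1$ and $|a'|^2=b|c'|^2$, which give
\[
F\leq2+2|c'|^2+(1+|c'|)^2.
\]
By Lemma~\ref{l:admis}, $|c'|<0.683\cdot1.564<1.07$ if $c$ has two terms, and $|c'|<0.683/0.436<1.57$ in general.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cubic}]
Write $\xi=p/q$ with $p,q\in\Z[\beta]$ and $q>0$. Put $r_{-1}=p$, $r_0=q$ and $r_{i+1}=r_{i-1}-a_ir_i$. As long as $\xi_i$ is defined, we have $\xi_i=r_{i-1}/r_i$ and $0\leq r_{i+1}<r_i$. For such $i\geq1$ set
\[
\Phi_i=\Bigl(r_{i-1}+\frac{r_i}5\Bigr)\bigl(|r'_{i-1}|^2+|r'_i|^2\bigr).
\]
By \eqref{height} we have $1\leq H(\xi_i)^3\leq\Phi_i$.

Across a block the vector $(r_{i-1},r_i)^T$ is multiplied by $A$. So the second factor of $\Phi$ is multiplied by at most $\|A'\|^2$. Let $f\in[0,1)$ be the fractional part left after the last partial quotient of the block. The first factor of $\Phi$ is divided by
\[
\frac{a+f+\frac15}{1+\frac f5},\qquad\text{respectively}\qquad
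\frac{(a+\frac15)(b+f)+1}{1+\frac f5}.
\]
The first expression is monotone in $f$, with values $a+\frac15$ at $f=0$ and $\frac56a+1$ at $f=1$. The second is increasing in $f$, because $(a+\frac15)(5-b)>1$, and so it is at least $ab+\frac65$. Thus both are at least $g$. By Lemma~\ref{l:block}, each block multiplies $\Phi$ by at most $\kappa$.

Read the word $a_1\dots a_{i-1}$ from right to left. Take each letter together with its predecessor if it is small, and alone otherwise. This cuts the word into at least $(i-2)/2$ blocks, possibly leaving over a small letter $a_1$. In that case $\Phi_2\leq(2+|a_1'|^2)\Phi_1\leq3\Phi_1$. Hence
\[
1\leq H(\xi_i)^3\leq3\kappa^{(i-2)/2}\,\Phi_1 .
\]
This bounds $i$, so the expansion is finite.

By Proposition~\ref{p:nec} we may now choose $p,q$ coprime. Since $r_1<q$ and $|a_0'|<2.3$, formula \eqref{height} gives $\Phi_1=O(H(\xi)^3)$. The stated estimate follows, with $\delta=\kappa^{1/6}$.
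\end{proof}

\subsection{Bases with bounded heights}

\begin{thm}\label{t:bounded}
Only finitely many algebraic integers $\beta>1$ of degree at least three have \CFB. Those of degree three are exactly $\rho$ and $\psi$.
\end{thm}

For $z\in\C$ let $G(z)\geq0$ be the logarithm of the spectral radius of a matrix of determinant $1$ and trace $z+2$. The parallelogram law gives
\begin{equation}\label{G}
4\cosh G(z)=|z|+|z+4|.
\end{equation}
So $G$ is continuous, it vanishes exactly on $[-4,0]$, and $G(z)=\log^+|z|+O(1)$.

\begin{lem}\label{l:ineq}
Let $\beta$ have \CFB, and let the integer $k\geq0$ satisfy $\beta^{k+1}(\beta-1)>1$. Then $z=\beta^k$ satisfies
\[
\sum_{\sigma\neq\mathrm{id}}G(\sigma z)\leq G(z).
\]
\end{lem}

\begin{proof}
Define $u>0$ by $zu(1+u)=1$. Then $u<1$, and the hypothesis gives $u<\beta-1$. So $x=1+u$ has $\lfloor x\rfloor_\beta=1$. The next complete quotient is $1/u=zx=z+1/x$. It is smaller than both $\beta^{k+1}$ and $z+1$, so its partial quotient is $z$. Thus $x$ has the $\beta$-continued fraction $[\overline{1,z}]$.

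Fix $N$ and put $W=M(1,z)$, a matrix of trace $z+2$ in $\mathrm{SL}_2(\Z[\beta])$. Any $\xi\in\Q(\beta)$ close enough to $x$ has the same first $2N$ partial quotients as $x$. With $v=(\xi,1)^T$ and $d=\deg\beta$, formula \eqref{height} gives
\[
\frac{H(\xi_{2N})^d}{H(\xi)^d}=\prod_\sigma\frac{\|\sigma(W)^{-N}\sigma v\|_\infty}{\|\sigma v\|_\infty}.
\]
As $\xi\to x$, the factor for $\sigma=\mathrm{id}$ tends to $e^{-NG(z)}$. Since $\Q(\beta)$ is dense in $\Q(\beta)\otimes\R$, we can at the same time make each other factor tend to the operator norm of $\sigma(W)^{-N}$. This norm is at least $e^{NG(\sigma z)}$. The left side is bounded by \CFB, and we let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bounded}]
Let $\beta$ have \CFB{} and degree $d\geq3$. If $\beta>\varphi$, then Lemma~\ref{l:ineq} with $k=0$ gives $d-1\leq1$. So $\beta<\varphi$. Letting $k\to\infty$ in the lemma, we get $\mathcal M(\beta)\leq\beta^2$.

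The function $G(y)+\log^+|y|$ vanishes only on $[-1,0]$, where $|3y(y+1)|\leq3/4$, and it is $2\log|y|+O(1)$ at infinity. Hence there is an absolute constant $C_0$ with
\[
\log|3y(y+1)|\leq C_0\bigl(G(y)+\log^+|y|\bigr)\qquad(y\in\C).
\]
Take the least $k$ allowed in Lemma~\ref{l:ineq}, so that $z=\beta^k\leq1/(\beta-1)$. Sum the inequality over $y=\sigma z$. As $z(z+1)$ is a non-zero algebraic integer, we obtain
\[
d\log3\leq C_0\bigl(2G(z)+2\log z\bigr)\leq4C_0\log(z+2).
\]
Dobrowolski's theorem \cite{Do} implies $\log\mathcal M(\beta)\geq c_0(\log d)^{-3}$ with an absolute $c_0>0$. Therefore $z\leq2/\log\mathcal M(\beta)=O((\log d)^3)$, and $d$ is bounded. Since $\mathcal M(\beta)<\varphi^2$, only finitely many $\beta$ are possible.

Now let $d=3$. All conjugates of $\beta$ have modulus at most $\beta<\varphi$. If they were all real, Kronecker's theorem would make $\beta$ conjugate to $2\cos(2\pi/N)$ with $N\in\{7,9,14,18\}$. But each of these numbers has a conjugate of modulus greater than $1.8$. So $\beta$ has a non-real conjugate $\beta'$.

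Let $f$ be the minimal polynomial, and write $f(0)=-\nu$ and $f(1)=-\mu$. These are positive integers $\nu,\mu$ with $\nu\leq\mathcal M(\beta)\leq\beta^2<3$ and
\[
\mu=(\beta-1)|1-\beta'|^2\leq(1-\varphi^{-1})(\sqrt\varphi+\sqrt\nu)^2<\nu+1 .
\]
We have $f=X(X-1)(X+w)+(\nu-\mu)X-\nu$ for some $w\in\Z$, and $f(\varphi)>0$.

If $\nu=1$, the last condition gives $w\geq0$. The trace satisfies $1-w>\beta-2/\sqrt\beta>-1$, so $w\leq1$. These two values give $\psi$ and $\rho$.

If $\nu=2$, we also have $f(\sqrt2)<0$. This leaves $X^3-X-2$ for $\mu=2$, and $X^3-2X^2+2X-2$ for $\mu=1$. By \eqref{G}, Lemma~\ref{l:ineq} requires
\[
(|z'|+|z'+4|)^2\leq4(z+4).
\]
For the first polynomial and $k=2$, the two sides are $28.8\ldots$ and $25.2\ldots$. For the second polynomial and $k=1$, they are $30.3\ldots$ and $22.1\ldots$. So both are excluded. Finally, $\rho$ and $\psi$ have \CFB{} by Theorem~\ref{t:cubic}.
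\end{proof}

\section{$\beta$-Continued Fractions for Quadratic Integers}

\begin{thm}\label{t:quad}
Let $\beta>1$ be a quadratic integer with \CFF. Then $\beta$ is one of the numbers in \eqref{four} or \eqref{three}, or else $\beta=\frac12(1+\sqrt D)$, where $D=j^2\pm8>127$ is squarefree, $j$ is an odd integer, and $\Q(\sqrt D)$ has class number one.
\end{thm}

The numbers \eqref{four} do have \CFF{} by \cite[\S6.1]{MVV}. The only Pisot numbers in Theorem~\ref{t:quad} are the first two of them. This gives the answer to Bernat's question.

\begin{coro}
A quadratic Pisot number has \CFF{} if and only if it is $\varphi$ or $1+\sqrt2$. No irrational square root of an integer has \CFF.
\end{coro}

By Proposition~\ref{p:nec}, we may assume throughout this section that the conjugate $\beta'$ is negative and that
\[
\beta=\tfrac12(\tau+\sqrt\Delta),\qquad\tau\in\Z,
\]
where $\Delta$ is the discriminant of a field of class number one. We write $\Delta=D$ or $4D$ with $D$ squarefree. Let $s$ be the largest integer below $\sqrt\Delta$ with the same parity as $\Delta$, and put
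\[
B=\lfloor s/2\rfloor,\qquad m=\lfloor\beta\rfloor=\tfrac12(\tau+s),\qquad\theta=\beta-m,\qquad\omega=s+\theta=\tfrac12(s+\sqrt\Delta).
\]

We recall the classical facts on the regular expansion $\omega=[\overline{s,a_1,\dots,a_n}]$, written with its least period. The word $a_1\dots a_n$ is a palindrome. The complete quotients are $\omega_i=(P_i+\sqrt\Delta)/(2A_i)$, with integers $0<P_i\leq s$, $P_i\equiv s\pmod2$. We have $A_i\geq2$ for $1\leq i\leq n$, and $A_1=A_n=(\Delta-s^2)/4$. In particular $a_i\leq B$ for $1\leq i\leq n$. The trace $t$ of $M(s,a_1,\dots,a_n)$ satisfies $t^2\pm4=\Delta u^2$ for one of the signs and an integer $u\geq1$.

\subsection{Folded words}

\begin{lem}\label{l:fold}
Let $w=(c_1,\dots,c_r)$ be a word of positive integers with $c_1,c_r\geq2$, and let $k,l\geq1$ be integers. If $r=1$, assume that $c_1\geq3$ and $k,l\geq2$. Then for each choice of sign there is a word of positive integers whose matrix has determinant $1$ and trace $klK(w)^2\pm2$. Its letters are at most $\max(c_1,\dots,c_r,k-1,l-1)$, with two possible exceptions. If $k=1$, there is one letter $c_r+1$, and it is followed by $c_r-1$. If $l=1$, there is one letter $c_1+1$.
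\end{lem}

\begin{proof}
Put $W=M(w)$ and
\[
E=\begin{pmatrix}1&0\\1&-1\end{pmatrix},\qquad U=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Then $M(1,c-1)=EM(c)$ and $M(k-1)E=kU-J$. Consider the two words
\begin{gather*}
(c_1,\dots,c_r,\ k-1,\ 1,c_r-1,c_{r-1},\dots,c_2,c_1-1,1,\ l-1),\\
(1,c_1-1,c_2,\dots,c_r,\ k-1,\ 1,c_r-1,c_{r-1},\dots,c_1,\ l-1).
\end{gather*}
For $w=(c)$ they are to be read as $(c,k-1,1,c-2,1,l-1)$ and $(1,c-1,k-1,1,c-1,l-1)$. Up to conjugation, their matrices are
\[
W(kU-J)W^T(lU\pm J)=\bigl(kWUW^T-(\det W)J\bigr)(lU\pm J).
\]
The product of a symmetric matrix with $J$ has trace zero. So the two traces are $klK(w)^2\pm2\det W$. Finally we remove zero letters, cyclically, by the rule $M(x,0,y)=M(x+y)$.
\end{proof}

\subsection{Fields of large discriminant}

The expansion of $\omega$ contains the letter $s$, which is usually too large for Lemma~\ref{l:low}. We shall fold a part of the period in which the large letters are omitted or halved.

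\begin{prop}\label{p:large}
Let $D\geq127$. Then \CFF{} fails in each of the following cases.
\begin{enumerate}
\item[(i)] $\Delta$ is even and $\tau\geq-2$.
\item[(ii)] $\Delta=j^2\pm4$ is odd and $\tau\geq-3$.
\item[(iii)] $\Delta$ is odd and $\tau\geq1$, unless $\tau=1$ and $\Delta=j^2\pm8$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Here $\sqrt D=[B,a_1,a_2,\dots]$ with $B\geq11$, and its convergents satisfy
\[
|p_{i-1}^2-Dq_{i-1}^2|=A_i,\qquad p_{i-1}=\tfrac12P_i\,q_{i-1}+A_iq_{i-2}.
\]
The prime $2$ ramifies and the class number is one, so $|x^2-Dy^2|=2$ is solvable. Since $2<\sqrt D$, a positive solution is a convergent. Let $h\geq1$ be minimal with $A_h=2$. For $0<i<h$ we then have $A_i\geq3$, and so $a_i\leq2B/3$.

Put $x=p_{h-1}$ and $P=P_h/2$. As $\omega_h$ is reduced, $P\in\{B-1,B\}$. From $x=Pq_{h-1}+2q_{h-2}$ we get
\[
x=2K\bigl(a_1,\dots,a_{h-1},\tfrac P2\bigr)\quad(P\text{ even}),\qquad
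x=K\bigl(a_1,\dots,a_{h-1},\tfrac{P-1}2,2\bigr)\quad(P\text{ odd}).
\]
If the word begins with $1$, merge this letter into the next. Apply Lemma~\ref{l:fold} with $(k,l)=(2,4)$ in the first case and $(k,l)=(1,2)$ in the second. We get words with letters at most $2B/3+1\leq B-2\leq m-1$ and traces $T=2x^2\pm2$. For one of the signs, $T^2-4=4x^2(x^2\pm2)$ is $D$ times a square. Lemma~\ref{l:low} applies.

(ii) Here $j\geq13$ and $m-1\geq(j-7)/2$. We have
\[
13=K(2,1,1,2),\qquad4i+3=K(i,1,3)\quad(i\geq3),\qquad4i+1=K(i,4)\quad(i\geq4).
\]
Fold the word with continuant $j$, using $k=l=1$. The resulting letters are at most $(j-7)/2$. For one of the signs $T^2-4=j^2\Delta$, and Lemma~\ref{l:low} applies.

(iii) By (ii) we may assume that $\Delta\neq j^2\pm4$. This means that the word $a_1\dots a_n$ is neither empty nor equal to $(1)$. It is a palindrome and $s=2B+1$, so
\[
t=sK(a_1,\dots,a_n)+2K(a_2,\dots,a_n)=K(2,B,a_1,\dots,a_n).
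\]
If $a_n=1$, merge it into the previous letter. The last letter is now $c=a_1$ if $\theta<1/2$, and $c=a_2+1$ if $\theta>1/2$. In both cases $c=\lfloor1/\min(\theta,1-\theta)\rfloor$.

Fold this word with $k=l=1$. For one of the signs $T^2-4=t^2u^2\Delta$, so we get a periodic continued fraction in $\Q(\beta)$. Since $B\geq5$, all its letters are at most $B\leq m-1$, except possibly one letter $c+1$, which is followed by $c-1$.

Let $j\in\{s,s+2\}$ be the odd integer nearest to $\sqrt\Delta$. Then
\[
c\leq\frac{2(\sqrt\Delta+j)}{|\Delta-j^2|}<\frac{4(2B+3)}{|\Delta-j^2|}.
\]
If $|\Delta-j^2|\geq12$, this gives $c<B$, and we are done. Otherwise $|\Delta-j^2|=8$, so $c\leq B+1$. In this case $\tau\geq3$ by hypothesis, so $m\geq B+2$, and we are done if $c\leq B$. If $c=B+1$, then $\theta>1/2$, because $a_1\leq B$. The complete quotient at the exceptional letter is then smaller than $B+2+1/B<m+\theta$. Again Lemma~\ref{l:low} applies.
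\end{proof}

For trace $-1$ we use irrational partial quotients instead.

\begin{prop}\label{p:minus}
If $D\geq127$ and $\tau=-1$, then \CFF{} fails.
\end{prop}

\begin{proof}
Here $\sqrt\Delta=2\beta+1$, $s=2m+1$ and $\beta>5$. By Proposition~\ref{p:large}(ii) we may assume $\Delta\neq s^2+4$. We show that the $\beta$-continued fraction of $\omega$ is infinite.

Extend the regular quotients $\omega_i$ and $a_i$ periodically, and put $f_i=\omega_i-a_i=1/\omega_{i+1}$. In the $\beta$-algorithm, a fractional part $f_i$ leads to the complete quotient $\omega_{i+1}$. A fractional part $1-f_i$ leads to $1+1/(\omega_{i+1}-1)$. If $a_{i+1}=1$, this number is $\omega_{i+2}+1$. Otherwise it has partial quotient $1$ and is followed by $\omega_{i+1}-1$.

So consider a complete quotient $\xi=\omega_i+\epsilon$ with $\epsilon\in\{-1,0,1\}$. Recall that $\omega_i<\sqrt\Delta/A_i$.
\begin{itemize}
\item If $A_i\geq3$, then $\xi<\beta$, and the fractional part is $f_i$.
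\item If $A_i=2$, then $\xi<2\beta$, so $\lfloor\xi\rfloor_\beta$ lies in $\Z$ or in $\beta+\Z$. As $2\omega_i\equiv\beta\pmod1$, the fractional part is $f_i$ or $1-f_i$ accordingly.
\item If $A_i=1$, then $\omega_i=\omega=\beta+m+1$. For $\epsilon\geq0$ we have $2\beta<\xi<3\beta$, so $\lfloor\xi\rfloor_\beta\in2\beta+\Z$. The fractional part is $1-\theta=1-f_i$.
\end{itemize}
Hence the expansion is infinite unless it reaches $\omega-1$. This requires a fractional part $1-f_n$, and so $A_n\leq2$. Since $A_n\neq1$, we get $\Delta=s^2+8$.

In that case $\theta=2/\omega<1/5$, and
\[
\omega_1=m+\frac{1+\theta}2,\qquad\omega_2=\frac2{1+\theta},\qquad\omega_3=\frac{1+\theta}{1-\theta}.
\]
So $n\geq3$, $a_n=a_1=m$, $a_{n-2}=a_3=1$, and $\omega_n=m+\theta/2<\beta$. The fractional part $1-f_n$ can therefore come only from $\xi=\omega_n+1$. This in turn requires a fractional part $1-f_{n-2}$, and so $A_{n-2}\leq2$. But then $\omega_{n-2}>\sqrt\Delta/4>2$, which contradicts $a_{n-2}=1$.
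\end{proof}

\subsection{Non-Perron quadratic integers with negative conjugate}\label{s:neg}

Let $\tau=-b\leq-1$. Call a positive $\beta$-integer $a$ \emph{critical} if $-4-\theta<a'<0$.

\begin{lem}\label{l:crit}
A positive $\beta$-integer $a$ satisfies $a=1$, or $a'\geq2$, or $a'<0$. If it is critical, then its greedy expansion is $a=\beta+y$ with $m+b-4<y\leq m$.
\end{lem}

\begin{proof}
Put $\gamma=-\beta'=\beta+b$. Then $\gamma\geq m+1+\theta$. Also $\gamma^2-\gamma\geq3$: for $b=1$ this is the integer $\beta(\beta+1)>2$, and for $b\geq2$ we have $\gamma>3$.

Let $k$ be the highest exponent in $a$. For $k\geq1$ write $a=x_0+\beta\tilde a$, so that $a'=x_0-\gamma\tilde a'$. Induction on $k$ gives $a'\leq-1-\theta$ for odd $k$, and $a'\geq\gamma(1+\theta)>2$ for even $k\geq2$. For odd $k\geq3$ it follows that
\[
-a'\geq\gamma^2(1+\theta)-m>\gamma^2-\gamma+1+\theta\geq4+\theta.
\]
Finally let $a=x\beta+y$ with digits $x\geq1$ and $y$. If $x\geq2$, then $m\geq2$ and $-a'\geq2\gamma-m>4+\theta$. If $x=1$, then $-a'=m+b+\theta-y$.
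\end{proof}

\begin{prop}\label{p:trap}
Property \CFF{} fails in each of the following cases.
\begin{enumerate}
\item[(i)] $b\geq4$.
\item[(ii)] $b=3$ and $\Delta\neq(2m+5)^2-4$.
\item[(iii)] $b\geq1$ and $\beta<\psi$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\xi>1$ with $\xi'\in(-1,0)$. We follow the conjugate $y$ of the current complete quotient. A partial quotient $a$ replaces $y$ by $1/(y-a')$, and the expansion can stop only if $y=a'$. Let $I=(-2,\frac12)$. By Lemma~\ref{l:crit}, if $y\in I$ and $a$ is not critical, then $y\neq a'$ and the new value lies in $I$.

(i) There are no critical $\beta$-integers, so $y$ stays in $I$. This case is due to \cite{MVV}.

(ii) The only possible critical number is $\beta+m$, with conjugate $-3-\theta$. It can be critical only if $\beta+m<\beta^2$, which forces $\beta>\varphi$. Suppose that it occurs when $y\in I$. We show that the expansion continues until $y$ is back in $I$.

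By \eqref{greedy} the next complete quotient exceeds $1/\theta$, and its conjugate satisfies $0<y<1/(1+\theta)$. Any partial quotient other than $1$ now brings $y$ back to $I$. The partial quotient $1$ leads to a complete quotient smaller than $\theta/(1-\theta)$, with $-1-1/\theta<y<-1$. Let $a$ be its partial quotient. If $a'\geq1$, then $y$ returns to $I$.

If $a'<0$, then $\varphi<\beta\leq a<\theta/(1-\theta)$. So $1/\theta<1+\theta$, and $y>-2-\theta$. Hence $y$ returns to $I$ if $a$ is not critical. If $a$ is critical, consider the positive integer $N=(m+1-\beta)(m+4+\beta)$, the norm of $1-\theta$. We have
\[
\beta+m+1<\frac1{1-\theta}=\frac{\beta+m+4}N .
\]
This forces $N=1$, that is, $\Delta=(2m+5)^2-4$, which was excluded.

(iii) Now $\beta^2(\beta-1)<1$, and the only possible critical number is $\beta$, with $\beta'<-2$. After a partial quotient $1$, the complete quotient exceeds $1/(\beta-1)>\beta^2$. After a partial quotient $\beta$, it exceeds $1/(\beta^2-\beta)>\beta$. So $1$ and $\beta$ are never adjacent. It follows by induction that $y\in(-2,0)$ after the partial quotient $1$, that $y\in(0,1)$ after $\beta$, and that $y\in(-1,\frac12)$ after any other. No $a'$ lies in $(-2,1)$, so the expansion is infinite.
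\end{proof}

\subsection{Small bases}

\begin{proof}[Proof of Theorem~\ref{t:quad}]
For $D\geq127$, Propositions~\ref{p:large}, \ref{p:minus} and \ref{p:trap} cover everything except $\tau=1$ with $\Delta=j^2\pm8$.

Let $D<127$. Mercat verified by computation that each such field contains a periodic continued fraction with partial quotients $1$ and $2$ \cite[Remarks 1.7 and 8.4]{Me}. Its complete quotients are at most $[\overline{2,1}]=1+\sqrt3$. So Lemma~\ref{l:low} gives $\beta\leq1+\sqrt3$, and Proposition~\ref{p:trap}(i) gives $\tau\geq-3$.

If $\tau\geq0$, then $\beta$ is in \eqref{four} or is one of $1+\sqrt3,\sqrt2,\sqrt3,\sqrt6,\sqrt7$. For these five bases, periodic expansions of elements of $\Q(\beta)$ are given in \cite[\S\S6.1--6.2]{MVV}.

If $\tau=-3$, then Proposition~\ref{p:trap}(ii) leaves $\Delta=45$ and $\Delta=77$. The first is not a field discriminant, and the second has $\beta>1+\sqrt3$.

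If $\tau=-2$, then $D\in\{6,7,11\}$, since $\Q(\sqrt{10})$ has class number two. The case $D=6$ is excluded by Proposition~\ref{p:trap}(iii), and the other two appear in \eqref{three}.

If $\tau=-1$, then $\Delta\in\{13,17,21,29,33,37,41\}$. The case $\Delta=13$ is excluded by Proposition~\ref{p:trap}(iii), and $\Delta=17$ appears in \eqref{three}. For the other five values, the existence of periodic expansions is reported in \cite{MVV}. Running the algorithm gives the following ones.
\begin{align*}
\Delta=21:&\quad 2\beta+6=[\overline{\beta^3+\beta^2,1,1,1,\beta,\beta^2,\beta+1,\beta+1}],\\
\Delta=29:&\quad \beta+3=[\overline{\beta^2,\beta,\beta,\beta+1,\beta,1,\beta^2+2\beta}],\\
\Delta=33:&\quad \beta+3=[\overline{2\beta,1,1,1,2}],\\
\Delta=37:&\quad \beta+3=[\overline{2\beta,2}],\\
\Delta=41:&\quad \beta+3=[\overline{2\beta,\beta,1,1,1}].\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{KKOS}

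\bibitem[Be]{Be} J. Bernat, \emph{Continued fractions and numeration in the Fibonacci base}, Discrete Math. \textbf{306} (2006), 2828--2850.

\bibitem[CMT]{CMT} L. Capuano, N. Murru and L. Terracini, \emph{On the finiteness of $\mathfrak P$-adic continued fractions for number fields}, arXiv:2105.12570.

\bibitem[Do]{Do} E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem[KKOS]{KKOS} S. Kadyrov, A. Kazin, A. Orynbassar and N. Shynarbek, \emph{Bounded continued fractions and quadratic orders in $\Q(\sqrt{127})$}, arXiv:2610.16530.

\bibitem[MVV]{MVV} Z. Mas\'akov\'a, T. V\'avra and F. Veneziano, \emph{Finiteness and periodicity of continued fractions over quadratic number fields}, arXiv:1911.07670.

\bibitem[Mc]{Mc} C. T. McMullen, \emph{Uniformly Diophantine numbers in a fixed real quadratic field}, Compos. Math. \textbf{145} (2009), 827--844.

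\bibitem[Me]{Me} P. Mercat, \emph{Construction de fractions continues p\'eriodiques uniform\'ement born\'ees}, J. Th\'eor. Nombres Bordeaux \textbf{25} (2013), 111--146.

\bibitem[Ro]{Ro} D. Rosen, \emph{Research problems: Continued fractions in algebraic number fields}, Amer. Math. Monthly \textbf{84} (1977), 37--39.

\bibitem[Sh]{Sh} I. D. Shkredov, \emph{On some results of Korobov and Larcher and Zaremba's conjecture}, arXiv:2603.14116.

\bibitem[Zh]{Zh} X. Zhang, \emph{Expansion in $\mathrm{SL}_2(\Z/q\Z)$ and Zaremba's conjecture}, arXiv:2605.02518.

\end{thebibliography}

\end{document}
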